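\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\M{\mathcal{M}}
\newcommand\Prob{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\poly{\mathrm{poly}}
\DeclareMathOperator{\Bohr}{Bohr}

\title{Exponential bounds for sum-avoiding sets in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite subset $A$ of an abelian group, let $\phi(A)$ be the largest number of elements of $A$ no two of which have their sum in $A$. Tao and Vu proved, without bounds, that if $\phi(A)\le k$ then all but boundedly many elements of $A$ lie in at most $k$ subgroups in which $A$ is dense, and that these densities are close to $1$ if the group has no small torsion. We prove the first theorem with the bound $\exp(k^{O(1)})$ for all groups of bounded $2$-rank, including all cyclic groups and all groups of odd order. This is optimal up to the power of $k$. We prove the second theorem with a bound of the same shape. It follows that every $A\subset\Z/p\Z$ with $|A|\le 0.99p$ has $\phi(A)\gg(\log|A|)^c$, so the Erd\H{o}s--Moser problem modulo a prime has a polylogarithmic answer.
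\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite subset of an abelian group $G$. A set $B\subset A$ is \emph{sum-avoiding in $A$} if $b+b'\notin A$ whenever $b,b'\in B$ are distinct, and $\phi(A)$ denotes the largest size of such a set. Erd\H{o}s and Moser \cite{erdos} asked how small $\phi(A)$ can be for a set of $n$ real numbers. Choi \cite{choi} proved a logarithmic lower bound, Sudakov, Szemer\'edi and Vu \cite{ssv} a superlogarithmic one, and Sanders \cite{sanders} the bound $(\log n)^{1+c}$; see \cite{beker,zhi} for explicit values of $c$. Ruzsa \cite{ruzsa} gave examples with $\phi(A)\le\exp(O(\sqrt{\log n}))$.

All of these lower bounds use the absence of torsion, as they must, since a finite subgroup has $\phi=1$. Tao and Vu \cite[Theorem 1.2]{tv} showed that subgroups are the only obstruction: if $\phi(A)\le k$, then all but $C(k)$ elements of $A$ lie in at most $k$ finite subgroups, in each of which $A$ has density at least $1/C(k)$. Their proof uses nonstandard analysis and gives no value of $C(k)$. They expected that a finitary version of it would give a bound of at least Ackermann type. Our first result shows that for a wide class of groups a single exponential suffices.

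\begin{theorem}[Covering by groups]\label{main}
Let $k\ge2$ and $r\ge0$ be integers, let $G$ be an abelian group in which $2x=0$ has at most $2^r$ solutions, and let $A\subset G$ be finite with $\phi(A)\le k$. Put $C_1:=\exp((r+1)k^C)$, where $C$ is a sufficiently large absolute constant. Then there are finite subgroups $H_1,\dots,H_m$, with $0\le m\le k$, such that
\[
|A\setminus(H_1\cup\dots\cup H_m)|\le C_1\qquad\text{and}\qquad |A\cap H_i|\ge |H_i|/C_1\quad(1\le i\le m).
\]
If $m=k$, then $A\subset H_1\cup\dots\cup H_k$.
\end{theorem}

Exponential growth is necessary, even for cyclic groups of odd order. Following \cite[Proposition 1.4]{tv}, take
\[
A=\{1,2,4,\dots,2^{k-1}\}\times\Z/q\Z\ \subset\ \Z/(2^k-1)\Z\times\Z/q\Z
\]
with $q$ a large prime. Then $\phi(A)\le k$, while any subgroup meeting $A$ maps onto the first factor, so that $A$ has density at most $k/(2^k-1)$ in it.

The difficulty in proving such a theorem is that deleting a subgroup from $A$ can destroy the hypothesis on $\phi$. We therefore never delete anything when looking for the next subgroup. Instead we consider the probability measures on $A$ that give little mass to every coset of the subgroups already found. This property passes to a convolution from either factor, and so it survives addition. A measure of this kind whose largest atom is as small as possible turns out to be dense in a new subgroup, and after at most $k$ rounds $A$ is covered by exponentially many cosets. A separate argument, based on Rudin's inequality, shows that only polynomially many further generators are needed to pass from cosets to subgroups. This is the only step in which $r$ plays a role.

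\subsection{The problem modulo a prime}

Erd\H{o}s \cite{erdos} also asked whether a large set $A$ with $\phi(A)\le k$ must contain two elements summing to zero. Tao and Vu showed that this fails in general but holds in groups without small torsion, where the densities above are close to $1$ \cite[Theorem 1.5]{tv}. Their proof combines the ineffective covering theorem with an arithmetic removal lemma, and gives no bound on the torsion to be excluded. They noted that the example above forces this bound to be at least exponential in $k$, provided that there are infinitely many Mersenne primes. We obtain a bound of this shape.

\begin{theorem}[No small torsion]\label{odd}
Let $k\ge2$ and $0<\eps\le1/2$, and put $C_0:=\exp((k/\eps)^C)$, where $C$ is a sufficiently large absolute constant. Let $G$ be an abelian group with no element of prime order less than $C_0$, and let $A\subset G$ be finite with $\phi(A)\le k$. Then there are finite subgroups $H_1,\dots,H_m$, with $0\le m\le k$, such that
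\[
|A\setminus(H_1\cup\dots\cup H_m)|\le C_0\qquad\text{and}\qquad |A\cap H_i|>(1-\eps)|H_i|\quad(1\le i\le m).
\]
If $m=k$, then $A\subset H_1\cup\dots\cup H_k$.
\end{theorem}

Taking $\eps=1/2$, we see that Erd\H{o}s's question has a positive answer as soon as $|A|$ and all prime factors of $|G|$ exceed $\exp(k^{O(1)})$. In a group of prime order we get the following.

\begin{corollary}\label{prime}
There is an absolute constant $c>0$ such that, for every prime $p$, every $0<\eps\le 1/2$ and every non-empty $A\subset\Z/p\Z$ with $|A|\le(1-\eps)p$, one has
\[
\phi(A)\ge c\,\eps\,(\log|A|)^c .
\]
\end{corollary}

\begin{proof}
Take $k=\max(2,\phi(A))$. If $p\ge C_0$, then the subgroups in Theorem \ref{odd} must be trivial. So in any case $|A|\le C_0+1$.
\end{proof}

Green's theorem on random Cayley sum graphs \cite{green} shows that a random subset $A$ of $\Z/p\Z$ has $\phi(A)=O(\log p)$ with high probability. Thus Corollary \ref{prime} is sharp up to the value of $c$. For sets with no two elements summing to zero, compare the examples with $\phi(A)=O(\log^2|A|)$ in \cite{bss}. To our knowledge, the only earlier lower bound in the setting of the corollary was the qualitative one, $\phi(A)\to\infty$, which follows from \cite{tv}.

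We do not determine the best exponents in these results, or the best dependence on $r$. Nor do we improve the known bounds for sets of integers.

\section{Formulation in terms of measures}

In this section and the next, $A\subset G$ is finite with $\phi(A)\le k$, and $K:=(k+1)^2$. All implied constants are absolute. A \emph{measure} is a finitely supported probability measure on $G$, and $u_X$ is the uniform measure on $X$. For a subgroup $H$ we write
\[
\|\mu\|_H:=\max_x\mu(x+H),
\]
and we write $\|\mu\|_\infty$ when $H=\{0\}$. Note that $\|\mu*\nu\|_H\le\min(\|\mu\|_H,\|\nu\|_H)$.

Two measures $\mu,\nu$ on $A$ are \emph{linked} if $(\mu*\nu)(A)\ge1/K$. In that case $\mu\oplus\nu$ denotes $\mu*\nu$ conditioned on $A$, so that
\[
\mu\oplus\nu\le K\,\mu*\nu
\]
pointwise. The hypothesis on $\phi$ enters through the following weighted form of \cite[Lemma 2.3]{tv}.

\begin{lemma}[Pigeonhole principle]\label{pigeon}
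Let $\mu_1,\dots,\mu_{k+1}$ be measures on $A$, with $\|\mu_i\|_\infty\le1/K$ for $i\le k$. Then $\mu_i$ and $\mu_j$ are linked for some $i<j$. In particular, a measure $\mu$ on $A$ with $\|\mu\|_\infty\le1/K$ is linked to itself.
\end{lemma}

\begin{proof}
Sample $x_i$ from $\mu_i$ independently. There is always a pair $i<j$ with $x_i=x_j$ or $x_i+x_j\in A$. There are at most $K/2$ pairs, so for one of them this event has probability at least $2/K$. The probability that $x_i=x_j$ is at most $1/K$.
\end{proof}

We use two standard theorems on small doubling. The Balog--Szemer\'edi--Gowers theorem \cite[\S2.5]{book} says that a set $X_0$ with at least $|X_0|^3/D$ solutions to $x_1+x_2=x_3+x_4$, where $D\ge2$, has a subset $X$ with $|X|\ge D^{-O(1)}|X_0|$ and $|X+X|\le D^{O(1)}|X|$. The Green--Ruzsa theorem \cite{gr} says that if $|X+X|\le D|X|$, then $X$ lies in a coset progression of dimension $D^{O(1)}$ and cardinality at most $\exp(D^{O(1)})|X|$. The latter yields the following dichotomy.

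\begin{lemma}[A subgroup or a local order]\label{order}
Let $|X+X|\le D|X|$, and let $D,t\ge2$ with $t$ an integer. There are a subgroup $H$ with $|H|\le t^{D^{O(1)}}|X|$ and a function $\psi\colon X\to\R$ such that
\begin{itemize}
\item[(i)] if $\psi(x)=0$, then $x\in H$;
\item[(ii)] if $x_1+\dots+x_a=x'_1+\dots+x'_b$, with all terms in $X$ and $a,b\le t$, then $\sum\psi(x_i)=\sum\psi(x_i')$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H'+P$ be the coset progression given by Green and Ruzsa. Treating its base point as one more generator, we obtain $d\le D^{O(1)}$, a homomorphism $\pi\colon\Z^d\to G$ and a box $\Omega\subset\R^d$ centred at the origin such that $X\subset H'+\pi(\Omega\cap\Z^d)$. Moreover, for each integer $\lambda\ge1$ the set $H'+\pi(\lambda\Omega\cap\Z^d)$ is covered by $(3\lambda)^d$ translates of $H'+P$.

Let $V$ be the real span of $\pi^{-1}(H')\cap2t\Omega$, and put $H:=H'+\pi(V\cap\Z^d)$. Every integer point of $V$ is congruent modulo $\pi^{-1}(H')$ to a point of $2td\,\Omega$. Hence $|H|\le(6td)^d|H'+P|$.

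Choose a linear functional $\ell$ on $\R^d$ which vanishes on $V$ but at no integer point outside $V$. For each $x\in X$ fix $\tilde x\in\Omega\cap\Z^d$ with $x\in H'+\pi(\tilde x)$, and put $\psi(x):=\ell(\tilde x)$. Then (i) is clear. In (ii), the vector $\sum\tilde x_i-\sum\tilde x_i'$ lies in $\pi^{-1}(H')\cap2t\Omega\subset V$.
\end{proof}

Finally, a sequence $x_1,\dots,x_n$ in an abelian group is \emph{dissociated} if its $2^n$ subset sums are distinct. Rudin's inequality (see \cite[\S5.7]{rudin} or \cite[\S4.5]{book}) states that for such a sequence, and any $N\ge2$,
\begin{equation}\label{rudin}
\Big\|\sum_{i=1}^n\chi(x_i)\Big\|_{L^N(d\chi)}\ll\sqrt{Nn},
\end{equation}
where $d\chi$ is the Haar probability measure on the dual group.

\section{The main argument}

\subsection{Finding one more subgroup}

Suppose that we are given subgroups $H_0=\{0\},H_1,\dots,H_m$ and a number $M$. For $j\ge0$, let $\M_j$ be the set of measures $\mu$ on $A$ such that
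\[
\|\mu\|_{H_l}\le K^j/M\qquad(0\le l\le m).
\]
These sets are compact, convex and increasing in $j$. They also have the following inheritance property, which we use throughout: if $\mu\in\M_j$, $\nu$ is any measure, and $\mu'$ is a measure on $A$ with $\mu'\le K^a\mu*\nu$, then $\mu'\in\M_{j+a}$.

The \emph{size} of a measure $\mu$ is $\log_K(1/\|\mu\|_\infty)$. Let $F(j)$ be the largest size of a measure in $\M_j$.

\begin{proposition}\label{one}
There are integers $J=k^{O(1)}$ and $Q=\exp(k^{O(1)})$, depending only on $k$, with the following property. If $M\ge K^{J+1}$ and $\M_0\ne\emptyset$, then there are a finite subgroup $H$, a set $Y\subset A\cap H$ and an index $j<J$ such that
\[
u_Y\in\M_j,\qquad |H|\le Q|Y|,\qquad K^{F(j+1)}\le Q|Y|.
\]
\end{proposition}

\begin{proof}
Let $T$ be a sufficiently large fixed power of $K$, and put $J:=k(3T+1)$. Apart from the bound on $|H|$, none of the implied constants below depends on this choice. Every measure in $\M_J$ has atoms at most $1/K$, so Lemma \ref{pigeon} applies to these measures.

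\emph{Step 1: a range on which $F$ is nearly constant.} For $0\le i\le k$, take a measure of largest size in $\M_{i(3T+1)}$. Two of these, with indices $i<i'$, are linked. Their $\oplus$-sum lies in $\M_q$, where $q:=i(3T+1)+1$, and has size at least $F(i'(3T+1))-1$. Therefore $q+3T\le J$ and
\begin{equation}\label{plateau}
F(q+3T)\le F(q)+1.
\end{equation}
Put $n:=K^{F(q)}$, and choose $\mu\in\M_q$ with $\|\mu\|_\infty=1/n$.

\emph{Step 2: small doubling.} Let $\nu:=\mu\oplus\mu$. The set on which $\nu<1/(2Kn)$ has $\nu$-mass less than $1/2$. Indeed, otherwise conditioning on it would give a measure in $\M_{q+2}$ that contradicts \eqref{plateau}. Hence $\|\nu\|_2^2\ge1/(4Kn)$, and so $\|\mu*\mu\|_2^2\ge1/(4K^3n)$.

Let $X_0$ be the set on which $\mu\ge1/(64K^3n)$, and let $\mu':=\mu1_{X_0}$. Then
\[
\|\mu*\mu-\mu'*\mu'\|_2\le2\|\mu-\mu'\|_2\le\tfrac14(K^3n)^{-1/2},
\]
so $\|\mu'*\mu'\|_2^2\ge1/(16K^3n)$. As $\mu'\le1_{X_0}/n$, the set $X_0$ has at least $n^3/(16K^3)$ additive quadruples, while $|X_0|\le64K^3n$. We thus find $X\subset X_0$ with
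\[
|X|\ge K^{-O(1)}n,\qquad|X+X|\le K^{O(1)}|X|.
\]
Any $Y\subset X$ with $|Y|\ge|X|/3$ satisfies $u_Y\le K^{O(1)}\mu$, and hence $u_Y\in\M_{q+O(1)}$.

Apply Lemma \ref{order} to $X$ with $t=2^{T+2}$. If $\psi$ vanishes on at least a third of $X$, then its zero set $Y$ has the required properties, by \eqref{plateau}. Otherwise, after changing the sign of $\psi$ if necessary, the set $Y:=\{\psi>0\}$ contains at least a third of $X$. We show that this is impossible.

\emph{Step 3: dyadic scales.} Since $u_Y$ is linked to itself, there is $y\in Y$ for which at least $|Y|/(2K)$ elements $y'\in Y$ satisfy $\psi(y')\le\psi(y)$ and $y+y'\in A$. Let $W\subset A$ be the set of these sums, and normalise $\psi(y)=1$. Then $u_W\in\M_{q'}$ for some $q'=q+O(1)$, and $u_W$ has size at least $F(q)-O(1)$.

Let $S$ be the set of sums of at most $2^{T+1}$ elements of $W$. By Lemma \ref{order}(ii), $\psi$ extends additively to $S$, and $1<\psi\le2$ on $W$. For $0\le b\le T$, put
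\[
A_b:=\{x\in A\cap S:2^b<\psi(x)\le2^{b+1}\}.
\]
These sets are disjoint, $W\subset A_0$, and each element of $A_b$ is a sum of at most $2^{b+1}$ elements of $W$. So for $a<b<T$ we have
\begin{equation}\label{scales}
(A_a+A_b)\cap A\subset A_b\cup A_{b+1},
\end{equation}
and similarly $(A_b+A_b)\cap A\subset A_{b+1}$ for all $b<T$.

Let $\mu_b$ have largest size among the measures in $\M_{q'+2b}$ supported on $A_b$, and let $h_b$ be the integer part of its size. The measure $u_W$ is a candidate for $\mu_0$, and $\mu_b\oplus\mu_b$ is a candidate for $\mu_{b+1}$. So all the $\mu_b$ exist, and by \eqref{plateau},
\begin{equation}\label{heights}
h_{b+1}\ge h_b-1,\qquad h_b\le h_0+O(1).
\end{equation}

Call $b<T$ \emph{good} if $h_{b+1}\le h_b$. We claim that if $b$ is good, then fewer than $K^3$ indices $a<b$ have both $h_a\ge h_b$ and $\mu_a$ linked to $\mu_b$. If not, let $\bar\mu$ be the average of $K^3$ such measures $\mu_a$. It lies in $\M_{q'+2b-2}$ and is linked to $\mu_b$. It has size at least $h_b+3$, since the $A_a$ are disjoint. By \eqref{scales}, $\bar\mu\oplus\mu_b$ gives mass at least $1/2$ to one of $A_b$ and $A_{b+1}$. Conditioning on that set gives a measure in $\M_{q'+2b}$ of size at least $h_b+1$. This contradicts the choice of $\mu_b$ or of $\mu_{b+1}$, and proves the claim.

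\emph{Step 4: too many unlinked measures.} Put $s:=(k+1)K^3$. There are $s$ good indices along which $h_b$ is non-increasing. To see this, suppose first that $h_b$ reaches the value $h_0-s$. Then we take, for $1\le i\le s$, the index just before it first reaches $h_0-i$. Otherwise $h_b$ takes at most $s+O(1)$ values. By \eqref{heights} at least $T/2-O(1)$ indices are good, so for large $T$ some $s$ of them share a value.

From these $s$ indices, repeatedly select the largest remaining one and discard all those linked to it. By the claim, each round uses at most $K^3$ indices. We obtain $k+1$ pairwise unlinked measures, contrary to Lemma \ref{pigeon}.
\end{proof}

\subsection{Covering by cosets}

From now on we fix $M:=K^{J+2}Q$.

\begin{proposition}\label{cosets}
There are finite subgroups $H_0=\{0\},H_1,\dots,H_m$, with $m\le k$, such that $A$ is covered by at most $(k+1)M$ of their cosets. Moreover, for $1\le i\le m$ there are sets $Y_i\subset A\cap H_i$, with $|Y_i|\ge\max(K,|H_i|/Q)$, whose uniform measures are pairwise unlinked.
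\end{proposition}

\begin{proof}
Given $H_0,\dots,H_m$, take a maximal subset of $A$ whose elements are distinct modulo each of these subgroups. If it has fewer than $M$ elements, then the cosets through its elements cover $A$, and we stop. Otherwise its uniform measure lies in $\M_0$, and Proposition \ref{one} supplies $H_{m+1}$ and $Y_{m+1}$. Note that $|Y_{m+1}|\ge M/K^J\ge K$.

Suppose that $u_{Y_i}$ and $u_{Y_{i'}}$ were linked for some $i<i'$. Let $\M_j$ be the class containing $u_{Y_i}$ that was provided at stage $i$. Then $u_{Y_i}\oplus u_{Y_{i'}}$ lies in the class $\M_{j+1}$ of that stage. Since $Y_i\subset H_i$, its atoms are at most
\[
\frac{K\|u_{Y_{i'}}\|_{H_i}}{|Y_i|}\le\frac{K^{J+1}}{M|Y_i|}<\frac1{Q|Y_i|},
\]
which contradicts $K^{F(j+1)}\le Q|Y_i|$. So the measures are pairwise unlinked, and by Lemma \ref{pigeon} there are at most $k$ of them.
\end{proof}

\subsection{From cosets to subgroups}

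We now prove Theorem \ref{main}. Take $H_l$ and $Y_l$ from Proposition \ref{cosets}. Let $N=k^{O(1)}$ be a power of $2$ with $2^{N-1}>(k+1)M$. Let $n$ be a large constant multiple of $K^2N$, and put $L:=K^{n+2N}$.

We enlarge the subgroups greedily, starting from
\[
H_l':=\{x\in G:2^nx\in H_l\}\qquad(1\le l\le m),
\]
which has order at most $2^{rn}|H_l|$. We stop when fewer than $L^{k+1}$ elements of $A$ lie outside $\bigcup H_l'$. Otherwise, at step $i$, we choose a set $R_i$ of at least $L$ such elements with the property that, for each $0\le l\le m$,
\begin{equation}\label{cell}
\text{either $R_i$ lies in one coset of $H_l$,}\quad\text{or}\quad\|u_{R_i}\|_{H_l}\le1/L.
\end{equation}
To find $R_i$, pass to the most popular coset whenever \eqref{cell} fails for some $l\ge1$. This happens at most $m$ times, and the resulting set satisfies the second alternative for $l=0$. Pick $y_i\in R_i$, and adjoin $y_i$ to $H_l'$ for every $l\ge1$ such that $y_i$ has order at most $2^n$ modulo $H_l$.

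\begin{lemma}
This process stops after fewer than $n$ steps.
\end{lemma}

\begin{proof}
Suppose that $n$ steps are performed. Put $\mu_{i,0}:=u_{R_i}$ and $\mu_{i,t+1}:=\mu_{i,t}\oplus\mu_{i,t}$, and let
\[
\nu:=\frac1{n^2}\sum_{i=1}^n\sum_{t=0}^{n-1}\mu_{i,t}.
\]
These measures are defined, as their atoms are at most $K^n/L=K^{-2N}$.

Fix $0\le l\le m$, and let $I$ be the set of $i$ for which $R_i$ lies in a coset of $H_l$. This set is empty if $l=0$. For $i\notin I$ we have $\|\mu_{i,t}\|_{H_l}\le K^{-2N}$. For $i\in I$, the image of $\mu_{i,t}$ in $G/H_l$ is the point mass at $2^ty_i$. Split $I=I_1\cup I_2$, where $I_1$ consists of those $i$ for which $y_i$ has order greater than $2^n$ (possibly infinite) in $G/H_l$.

For each $i\in I_1$, the sequence $(2^ty_i)_{0\le t<n}$ is dissociated in $G/H_l$. For each $t$, so is the sequence $(2^ty_i)_{i\in I_2}$. Indeed, if $i$ were the last index in a relation with coefficients $\pm1$, then $2^ty_i$ would lie in $H_l'$ before step $i$. Some odd multiple of $y_i$ lies in the initial $H_l'$, because the order of $y_i$ modulo $H_l$ is at most $2^n$. Hence $y_i$ would itself lie in $H'_l$ before step $i$, which is false.

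Let $\nu'$ be the image in $G/H_l$ of the part of $\nu$ with $i\in I$. By \eqref{rudin} and the triangle inequality,
\[
\|\widehat{\nu'}\|_{L^N}\le O(\sqrt{N/n})\le\frac1{2K}.
\]
So the $N$-fold convolution of $\nu'$ has atoms at most $(2K)^{-N}$. When $\nu^{*N}$ is expanded as an average of convolutions of the $\mu_{i,t}$, every remaining term contains a factor with $i\notin I$. Therefore
\[
\|\nu^{*N}\|_{H_l}\le(2K)^{-N}+K^{-2N}\le2(2K)^{-N}.
\]

Starting from $\nu$, apply the operation $\mu\mapsto\mu\oplus\mu$ a total of $\log_2N$ times; the atoms stay below $1/K$ throughout. We get a measure on $A$ that is bounded by $K^N\nu^{*N}$. It gives mass at most $2^{1-N}$ to each coset of each $H_l$. This is impossible, since $(k+1)M$ such cosets cover $A$.
\end{proof}

At the end of the process we have $|H'_l|\le2^{rn+n^2}Q|Y_l|$, and fewer than $L^{k+1}$ elements of $A$ are uncovered. This proves Theorem \ref{main} if $m<k$.

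Now suppose that $m=k$. If $|Y_l|<2KL^{k+1}$ for some $l$, then $H_l'$ is small enough to be discarded, and we are again done. Otherwise we finish much as in \cite[\S2]{tv}. Let $a\in A$. By Lemma \ref{pigeon}, the point mass at $a$ is linked to some $u_{Y_i}$, so $|(a+Y_i)\cap A|\ge|Y_i|/K$. At least $|Y_i|/(2kK)$ of these elements lie in a single $H_l'$. Hence
\[
a\in H_i+H_l'\qquad\text{and}\qquad[H_i:H_i\cap H_l']\le2kKQ.
\]
Replace each $H'_l$ by its sum with all the $H_i$ obeying this index bound. The new subgroups cover $A$, and their orders have grown by a factor of at most $(2kKQ)^k$. This proves Theorem \ref{main}.

\section{Groups without small torsion}

We now prove Theorem \ref{odd}. In this section $\poly$ denotes a quantity bounded by $(k/\eps)^{O(1)}$, with an exponent that does not depend on the constant $C$ in the definition of $C_0$. That constant is chosen last.

Apply Theorem \ref{main} with $r=0$. Let $H$ be one of the resulting subgroups, and put $B:=A\cap H$ and $\alpha:=|B|/|H|$. Then $\phi(B)\le k$ and $\alpha\ge\exp(-\poly)$. It suffices to obtain a contradiction from the assumption
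\[
\alpha\le1-\eps.
\]
Under this assumption $H$ is non-trivial, so $|H|\ge C_0$. We write the dual group $\widehat H$ additively, and normalise Fourier coefficients by averaging over $H$.

As in \cite{tv}, the starting point is that $B$ is almost invariant under doubling. The argument there passes through Fourier uniformity, which would cost a second exponential. We instead find one translate of a Bohr set that nearly misses $B$. Doubling provides many independent copies of it, and we build a sum-avoiding set by steering each pairwise sum into its own copy.

\subsection{Invariance under doubling}

Beker \cite[Theorem 3.1]{beker} proved that a subset of density $\tau$ in an abelian group of odd order at least $\exp((k\log(2/\tau))^{O(1)})$ contains distinct $x_0,\dots,x_k$ together with all their midpoints $(x_i+x_j)/2$. As in \cite{ssv}, such points in $\{x\in B:2x\notin B\}$ would form a sum-avoiding set. So the density $\tau$ of this set is smaller than any prescribed quantity of the form $\exp(-\poly)$, once $C$ is large. Since doubling is a bijection on $H$, the dilates of $B$ satisfy
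\begin{equation}\label{invariant}
|B\mathbin{\triangle}(2^j\cdot B)|\le2j\tau|H|\qquad(j\ge0).
\end{equation}

\begin{lemma}\label{dense}
We have $\alpha\ge1/(2K)$.
\end{lemma}

\begin{proof}
As $u_B$ is linked to itself, $\sum_\xi|\widehat{1_B}(\xi)|^3\ge\alpha^2/K$. If $\alpha<1/(2K)$, then Parseval's identity gives $\xi\ne0$ with $|\widehat{1_B}(\xi)|\ge\alpha/(2K)$. For any prescribed $D=\poly$, the characters $2^j\xi$ with $0\le j<D$ are dissociated, since $\xi$ has order at least $C_0$. By \eqref{invariant} their Fourier coefficients have modulus at least $\alpha/(4K)$. But Chang's theorem \cite{chang} bounds the size of a dissociated set of such characters by $O(K^2\log(1/\alpha))=\poly$. Taking $D$ larger than this gives a contradiction.
\end{proof}

\subsection{A Bohr set that nearly misses $B$}

For a set $\Gamma$ of $d\ge1$ characters, the Bohr set of rank $d$ and radius $\rho\le2$ is
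\[
U=\Bohr(\Gamma,\rho):=\{x\in H:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}.
\]
It is \emph{regular} if multiplying $\rho$ by $1+t$ changes $|U|$ by at most $12d|t||U|$ whenever $|t|\le1/(12d)$. Every Bohr set has density at least $(\rho/2\pi)^d$, and becomes regular when its radius is multiplied by a suitable number in $[1/2,1]$. If $U$ is regular and $\sigma\le1$, then translation by an element of $\Bohr(\Gamma,\sigma\rho/24d)$ changes $u_U$ by at most $\sigma$ in $\ell^1$. See \cite[\S4]{ss} for these facts.

We need two further results. The first is a special case of the almost-periodicity theorem of Schoen and Sisask \cite[Theorem 5.4]{ss}.

\begin{theorem}\label{ap}
Let $U$ be a regular Bohr set of rank $d$ and radius $\rho$, and let $0<\sigma\le1/2$ and $D\ge2$. Let $S,T,E\subset H$ be non-empty, with $|T+U|\le D|T|$ and $|S|\le|E|\le D|S|$. Then there is a regular Bohr set $U'$ of rank at most $d+d'$ and radius at least $\rho\sigma D^{-1/2}/(d^2d')$, where $d'\le(\sigma^{-1}\log 2D)^{O(1)}$, such that translation by any element of $U'$ changes $u_S*u_T*1_E$ by at most $\sigma$ at every point.
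\end{theorem}

The second is the graph counting lemma of Filmus, Hatami, Hosseini and Kelman \cite{fhhk}, which builds on work of Kelley and Meka \cite{km}. We use the form with polynomial dependence on $k$ due to Beker \cite[Theorem 2.1]{beker}.

\begin{theorem}\label{count}
There are $\delta\ge k^{-O(1)}$ and $\lambda=\poly$, with $\delta<1$, for which the following holds. Let $X_0,\dots,X_k$ be finite non-empty sets, and for $i<j$ let a bipartite graph of density $\beta_{ij}\ge\eps/2$ be given between $X_i$ and $X_j$. Suppose that for all $i<j$,
\begin{itemize}
\item[(a)] each vertex of $X_i$ has more than $(1-\delta)\beta_{ij}|X_j|$ neighbours in $X_j$;
\item[(b)] any $S\subset X_i$ and $T\subset X_j$ of relative densities at least $e^{-\lambda}$ span a graph of density less than $(1+\delta)\beta_{ij}$.
\end{itemize}
Then the proportion of tuples in $X_0\times\dots\times X_k$ that are cliques is at least $\frac12\prod_{i<j}\beta_{ij}$.
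\end{theorem}

The next proposition adapts the density increment arguments of \cite{fhhk,beker} to the case in which the vertices and their sums are required to lie in different sets. Put $\eta:=1/(200K^3)$.

\begin{proposition}\label{hole}
There is a regular Bohr set of rank $\poly$ and radius at least $\exp(-\poly)$, on some translate of which $B$ has density at most $\eta$.
\end{proposition}

\begin{proof}
Put $\theta:=\delta\eps/10$ and $\sigma:=c(\theta\eta/k)^2$, with $c>0$ a small constant, and put $\kappa:=\sigma e^{-\lambda}$. Let $\Lambda$ be a sufficiently large power of $k/\eps$.

We start from the Bohr set $H$, on which $H\setminus B$ has density at least $\eps$. Suppose that $H\setminus B$ has density $\beta$ on a translate of a regular Bohr set $U$ of rank $d$ and radius $\rho$. If it has density at least $\beta+\sigma$ on a translate of a regular Bohr set of rank at most $d+\Lambda$ and radius at least $\rho e^{-\Lambda}$, we move to that translate. After at most $1/\sigma$ moves no further move is possible. At that point
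\[
\beta\ge\eps,\qquad d\le1+\Lambda/\sigma,\qquad\rho\ge e^{-\Lambda/\sigma}.
\]

Choose regular Bohr sets $U\supset U_0\supset\dots\supset U_k$ with the same characters, each radius being between $\sigma/(48d)$ and $\sigma/(24d)$ times the previous one. Since $\log d=O(\log(\Lambda/\sigma))$, all these radii exceed $\rho e^{-\Lambda/2}$. The density of $H\setminus B$ on $y+U_i$ is therefore less than $\beta+\sigma$ for every $y$. Its average, as $y$ ranges over our translate of $U$, is at least $\beta-\sigma$. So there is a single $y$ for which it is at least $\beta-O(k\sigma)$ for every $i$.

Put $Z_i:=y/2+U_i$. Join two points if their sum is not in $B$, and write $e(S,T)$ for the edge density between sets $S$ and $T$. By regularity,
\begin{equation}\label{whole}
e(Z_i,Z_j)\ge\beta-O(k\sigma)\qquad(i<j).
\end{equation}
We claim that if $i<j$, and $S\subset Z_i$ and $T\subset Z_j$ have relative densities at least $\kappa$, then
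\begin{equation}\label{upper}
e(S,T)\le\beta+2\sigma.
\end{equation}
Let $E:=(Z_i+Z_j)\setminus B$, which we may assume to be non-empty. Then $|E|\le2|U_i|\le2|S|/\kappa$. If $|S|>|E|$, we shrink $S$ to size $|E|$ without decreasing $e(S,T)$. Let $U''$ be a regular Bohr set obtained from $U_j$ by scaling its radius by a factor between $1/(24d)$ and $1/(12d)$. Then $|T+U''|\le2|T|/\kappa$.

Apply Theorem \ref{ap} to $U''$, $-S$, $-T$ and $E$, with $D=2/\kappa$. If $\Lambda$ is large enough, the resulting Bohr set $U'$ has rank at most $d+\Lambda$ and radius at least $\rho e^{-\Lambda}$. The average of $1_E(s+t+z)$ over $s\in S$, $t\in T$ and $z\in U'$ is at least $e(S,T)-\sigma$. Hence $H\setminus B$ has at least this density on some translate of $U'$, and \eqref{upper} follows.

Now let $S\subset Z_i$ and $T\subset Z_j$ be any non-empty sets, of relative densities $s$ and $t$. The complement of $S\times T$ in $Z_i\times Z_j$ is a disjoint union of two rectangles. Each of these either obeys \eqref{upper} or has relative size at most $\sigma$. Comparing with \eqref{whole} gives
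\begin{equation}\label{lower}
st\,(\beta-e(S,T))\le O(k\sigma).
\end{equation}

If $B$ has density at most $\eta$ on some $Z_i$ we are done, so suppose not. Form $X_i$ from $B\cap Z_i$ by removing each point that has fewer than $(\beta-\theta)|B\cap Z_j|$ neighbours in $B\cap Z_j$ for some $j>i$. By \eqref{lower}, the proportion removed is $O(k^2\sigma/(\theta\eta^2))$, which is at most $\theta$. So for $i<j$, each point of $X_i$ has at least $(\beta-2\theta)|X_j|$ neighbours in $X_j$. On the other hand, \eqref{upper} shows that subsets of $X_i$ and $X_j$ of relative densities at least $e^{-\lambda}$ span a graph of density at most $\beta+\theta$.

Since $\delta\beta\ge10\theta$, the hypotheses of Theorem \ref{count} hold. Thus a proportion at least $\exp(-\poly)$ of the tuples in $X_0\times\dots\times X_k$ are cliques. Also $|X_i|\ge\exp(-\poly)|H|$, so for large $C$ some clique has distinct entries. This contradicts $\phi(B)\le k$.
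\end{proof}

\subsection{Independent dilates}

Given $\Gamma=\{\gamma_1,\dots,\gamma_d\}\subset\widehat H$, let $\Sigma_M$ denote the set of sums $\sum v_i\gamma_i$ with integers $|v_i|\le M$. The next lemma is proved by transferring short relations to the real line, in the spirit of the rectification principle of \cite{blr}.

\begin{lemma}\label{indep}
Let $M,n\ge2$, and suppose that $d$, $n$ and $\log M$ are at most $\poly$. If $C$ is large enough, there are integers $0\le j_1,\dots,j_n\le\poly$ such that
\[
2^{j_1}\xi_1+\dots+2^{j_n}\xi_n=0,\qquad\xi_1,\dots,\xi_n\in\Sigma_M,
\]
holds only when every $\xi_a$ is zero.
\end{lemma}

\begin{proof}
Let $D$ be an integer which is a large constant multiple of $n^2d^4\lceil\log(dM)\rceil^2$, and put $N:=nM2^D$. Define $\pi\colon\Z^d\to\widehat H$ by $\pi(v)=\sum v_i\gamma_i$, and let $V$ be the real span of $\ker\pi\cap[-N,N]^d$. A basis of $V$ taken from this set generates a sublattice of $V\cap\Z^d$ of index at most $(dN)^d<C_0$. This index is coprime to $|H|$, so $\pi$ vanishes on $V\cap\Z^d$.

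Choose a real linear functional $\ell$ which vanishes on $V$ but at no other integer point. Then for integer vectors $v\in[-N,N]^d$ we have $\pi(v)=0$ if and only if $\ell(v)=0$.

List the non-zero integer points of $[-M,M]^d$ in increasing order of $|\ell|$, and mark each point that is not in the real span of its predecessors. At most $d$ points are marked. Any listed point $v$ is a linear combination of the marked points up to and including $v$, with coefficients at most $(dM)^d$ by Cramer's rule. If $w$ is the last of those marked points, then
\[
|\ell(w)|\le|\ell(v)|\le d(dM)^d|\ell(w)|.
\]
Hence the integers $\lfloor\log_2|\ell(v)|\rfloor$, for listed points $v$ with $\ell(v)\neq0$, form a set $E$ of size $O(d^2\log(dM))$.

We can therefore choose $j_1,\dots,j_n\in[0,D]$ greedily so that the sets $E+j_a$ are at mutual distance more than $1+\log_2n$. Given a relation as in the statement, write $\xi_a=\pi(v_a)$ with $v_a\in[-M,M]^d$. Then $\sum2^{j_a}\ell(v_a)=0$. Any two non-zero terms of this sum differ in modulus by a factor of more than $n$, so all the terms vanish. Thus every $\xi_a$ is zero.
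\end{proof}

\subsection{Construction of a sum-avoiding set}

Let $x_*+U$, with $U=\Bohr(\Gamma,\rho)$ of rank $d$, be the translate given by Proposition \ref{hole}. By a \emph{density} we mean a non-negative function on $H$ with average $1$, which we identify with the corresponding probability distribution.

We first replace $U$ by densities with bounded spectrum. Put $\rho':=\eta\rho/(24d)$, and let $g$ be the density proportional to
\[
\prod_{\gamma\in\Gamma}\Big(1-\tfrac14|1-\gamma(x)|^2\Big)^M.
\]
This product is at most $\exp(-M\rho'^2/4)$ outside $\Bohr(\Gamma,\rho')$, and at least $\exp(-M\rho'^2/8)$ on $\Bohr(\Gamma,\rho'/(2\sqrt d))$. So for a suitable integer $M=\exp(\poly)$, the mass of $g$ outside $\Bohr(\Gamma,\rho')$ is at most $\eta$.

Let $f$ be the convolution of $g$ with the uniform distribution on $x_*+U$. Both $f$ and $g$ have Fourier support in $\Sigma_M$, and so they are bounded by $|\Sigma_M|\le\exp(\poly)$. If $w$ and $w'$ are independent with densities $f$ and $g$, then the regularity of $U$ gives $\Prob(w+w'\in B)\le5\eta$. By \eqref{invariant}, with $\tau$ small enough,
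\begin{equation}\label{miss}
\Prob\big(2^{-j}(w+w')\in B\big)\le6\eta\qquad(0\le j\le\poly).
\end{equation}

Put $R:=32(k+1)K$, and apply Lemma \ref{indep} to $\Sigma_{2M}$ with $n=R\binom{k+1}2$. Arrange the resulting exponents in $R$ families, each indexed by the pairs $0\le a<b\le k$. To a family $(j_{ab})$ attach the set of characters
\[
\Delta:=\sum_{a<b}2^{j_{ab}}\cdot\Sigma_M.
\]
Each element of $\Delta$ has only one representation of this form, and the sets attached to different families meet only at $0$. By Parseval's identity we may fix a family for which
\begin{equation}\label{small}
\sum_{\xi\in\Delta\setminus\{0\}}|\widehat{1_B}(\xi)|^2\le\alpha/R.
\end{equation}

Choose $z=(z_{ab})_{a<b}$ with independent uniform entries in $H$. For $0\le a\le k$ define
\[
F_a(x):=\prod_{b>a}f\big(2^{j_{ab}}(x-z_{ab})\big)\prod_{b<a}g\big(2^{j_{ba}}(x+z_{ba})\big).
\]
When this is expanded in characters, only the product of the constant terms is constant in $x$. So $F_a$ is a density for every $z$. Given $z$, sample $x_0,\dots,x_k$ independently from $F_0,\dots,F_k$. We record two properties of these points.

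First, their sums are unlikely to lie in $B$. For $a<b$, each entry of $z$ other than $z_{ab}$ occurs in at most one factor of $F_a(x_a)F_b(x_b)$, and that factor averages to $1$. It follows that $x_a-z_{ab}$ and $x_b+z_{ab}$ are independent, with the laws of $2^{-j_{ab}}w$ and $2^{-j_{ab}}w'$. By \eqref{miss}, we get $\Prob(x_a+x_b\in B)\le6\eta$. There are at most $K/2$ pairs, so by Markov's inequality at least half of all $z$ satisfy
\begin{equation}\label{sums}
\sum_{a<b}\Prob(x_a+x_b\in B\mid z)\le6K\eta.
\end{equation}

Second, each point has a good chance of lying in $B$. Let $p_a(z):=\Prob(x_a\in B\mid z)$, and expand $F_a$ in characters. The constant term contributes $\alpha$ to $p_a(z)$. The other terms are distinct non-trivial characters of $z$. Their coefficients are bounded by $|\widehat{1_B}(\xi)|$, for distinct $\xi\in\Delta\setminus\{0\}$. So by \eqref{small}, $p_a$ has mean $\alpha$ and variance at most $\alpha/R$. Chebyshev's inequality and Lemma \ref{dense} give
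\[
\Prob\big(p_a(z)<\alpha/2\text{ for some }a\big)\le\frac{4(k+1)}{\alpha R}\le\frac14.
\]

We may thus fix $z$ obeying \eqref{sums}, with $p_a(z)\ge\alpha/2\ge1/(4K)$ for every $a$. Condition each $x_a$ on lying in $B$. The points remain independent, so the probability of an event involving only two of them increases by a factor of at most $16K^2$. The probability that some sum $x_a+x_b$ with $a<b$ lies in $B$ is then at most
\[
16K^2\cdot6K\eta<\tfrac12.
\]
The probability that two of the points coincide is at most $\exp(\poly)/|H|<1/2$. Hence $B$ contains $k+1$ distinct elements with no pairwise sum in $B$. This contradicts $\phi(B)\le k$ and proves Theorem \ref{odd}.

\begin{thebibliography}{99}

\bibitem{bss} A. Baltz, T. Schoen and A. Srivastav, \emph{Probabilistic construction of small strongly sum-free sets via large Sidon sets}, Colloq. Math. \textbf{86} (2000), 171--176.

\bibitem{beker} A. Beker, \emph{The Erd\H{o}s--Moser sum-free set problem via improved bounds for $k$-configurations}, arXiv:2501.10203.

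\bibitem{blr} Y. Bilu, V. Lev and I. Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{chang} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{choi} S. L. G. Choi, \emph{On a combinatorial problem in number theory}, Proc. London Math. Soc. \textbf{23} (1971), 629--642.

\bibitem{erdos} P. Erd\H{o}s, \emph{Extremal problems in number theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{fhhk} Y. Filmus, H. Hatami, K. Hosseini and E. Kelman, \emph{Sparse graph counting and Kelley--Meka bounds for binary systems}, Proc. FOCS 2024.

\bibitem{green} B. Green, \emph{Counting sets with small sumset, and the clique number of random Cayley graphs}, Combinatorica \textbf{25} (2005), 307--326.

\bibitem{gr} B. Green and I. Ruzsa, \emph{Freiman's theorem in an arbitrary abelian group}, J. London Math. Soc. \textbf{75} (2007), 163--175.

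\bibitem{km} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. FOCS 2023, 933--973.

\bibitem{rudin} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem{ruzsa} I. Ruzsa, \emph{Sum-avoiding subsets}, Ramanujan J. \textbf{9} (2005), 77--82.

\bibitem{sanders} T. Sanders, \emph{The Erd\H{o}s--Moser sum-free set problem}, Canad. J. Math. \textbf{73} (2021), 63--107.

\bibitem{ss} T. Schoen and O. Sisask, \emph{Roth's theorem for four variables and additive structures in sums of sparse sets}, Forum Math. Sigma \textbf{4} (2016), e5; arXiv:1408.2568.

\bibitem{ssv} B. Sudakov, E. Szemer\'edi and V. Vu, \emph{On a question of Erd\H{o}s and Moser}, Duke Math. J. \textbf{129} (2005), 129--155.

\bibitem{book} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{tv} T. Tao and V. Vu, \emph{Sum-avoiding sets in groups}, Discrete Analysis 2016:15.

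\bibitem{zhi} Y. Zhi, \emph{Branch-sensitive density increments for $k$-configurations}, arXiv:2610.03750.

\end{thebibliography}

\end{document}
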